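\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\pucci{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Comparison for porous medium equations]{The comparison principle
for viscosity solutions to fully nonlinear porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a viscosity subsolution and a viscosity supersolution to
  $u_t=F(D^2u^m)$, $m>1$, are ordered in a space-time cylinder as soon
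  as they are ordered near its parabolic boundary. Here $F$ is any
  uniformly elliptic, positively homogeneous operator. The two
  functions are only semicontinuous, and their free boundaries may
  touch and may have waiting times. The Cauchy problem is well posed
  for initial values with semiconvex pressure, and continuous solutions
  never branch at a positive time. For the porous medium equation we
  conclude that viscosity supersolutions are precisely the
  $m$-superporous functions. This answers a question of Lehtel\"a and
  Lukkari.
\end{abstract}

\subjclass[2010]{Primary 35K65, Secondary 35B51, 35D40, 35R35, 31C45}

\keywords{Porous medium equation, fully nonlinear equations, viscosity
  solutions, supersolutions, comparison principle, Liouville theorem}

\maketitle

\section{Introduction}

We study nonnegative viscosity solutions to the equation
\begin{equation}\label{eq:main}
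  u_t=F(D^2u^m)\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $m>1$ and $\Omega\subset\rn$ is open. The only assumptions on the
operator are
\begin{equation}\label{eq:F}
  F(\mu X)=\mu F(X)\quad\text{and}\quad
  \lambda\tr Z\le F(X+Z)-F(X)\le\Lambda\tr Z
\end{equation}
for $\mu\ge0$, symmetric matrices $X$ and $Z\ge0$, and some constants
$0<\lambda\le\Lambda$. The choice $F=\tr$ gives the porous medium
equation (PME), for which our standard reference is \cite{vazquez}.
Other examples are given by the Pucci, Bellman and Isaacs operators,
and by the modified porous medium equation
$u_t+\beta|u_t|=\Delta u^m$, $|\beta|<1$.

Viscosity solutions to the PME were introduced by Caffarelli and
V\'azquez \cite{CV}, and the theory was extended in \cite{BV,KL}. The
definition makes no use of the divergence structure, but the uniqueness
proofs do, since they identify viscosity solutions with weak
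solutions. Without this structure much less is known. Hulshof and
V\'azquez \cite{HV} work with maximal viscosity solutions to the
modified equation. Chang-Lara and Santos \cite{CS} prove H\"older
estimates for a class of non-variational equations of porous medium
type, and Yun \cite{yun} obtains a comparison principle when one of the
functions is $F$-superharmonic in space. For the related fully
nonlinear elliptic--parabolic problems, Kim and Po\v z\'ar \cite{KP}
prove comparison for strictly separated functions and leave general
uniqueness open.

The obstacle is that touching arguments require the subsolution to lie
strictly below the supersolution on the closure of its positivity set.
Adding a constant would achieve this, but it destroys the equation. A
shift in time preserves the equation, but it does not separate free
boundaries that stand still, and such waiting is a basic feature of
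\eqref{eq:main}. Our main result removes the need for separation.

\begin{theorem}\label{thm:comparison}
  Let $u_1$ be a bounded viscosity subsolution and $u_2$ a viscosity
  supersolution to \eqref{eq:main}. Suppose that for some $d>0$ we have
  $u_1(x,t)\le u_2(x,t)$ whenever $t<d$ or
  $\dist(x,\rn\setminus\Omega)<d$. Then $u_1\le u_2$ in $\Omega_T$.
\end{theorem}

The set $\Omega$ may be unbounded. In the Cauchy problem it is enough
to have the ordering at the initial time, under a one-sided condition
on the data. We call a bounded, continuous function $u_0\ge0$
\emph{admissible} if
\[
  F(D^2u_0^m)\ge-Cu_0\quad\text{in }\{u_0>0\}
\]
in the viscosity sense, for some constant $C$. This holds if
$u_0^{m-1}$ is semiconvex, for instance if it is the positive part of a
$C^{1,1}$ function. In particular, $\{u_0>0\}$ can be any open set, and
no nondegeneracy is required.

\begin{theorem}\label{thm:cauchy}
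  Let $\Omega=\rn$ and let $u_0$ be admissible.
  \begin{enumerate}
  \item Let $u_1$ be a bounded viscosity subsolution and $u_2$ a
    viscosity supersolution, upper and lower semicontinuous up to $t=0$
    respectively. If $u_1(\cdot,0)\le u_0\le u_2(\cdot,0)$, then
    $u_1\le u_2$.
  \item There is exactly one bounded viscosity solution
    $u\in C(\rn\times[0,T))$ with initial values $u_0$. A uniformly
    bounded sequence of viscosity solutions in $C(\rn\times[0,T))$
    converges locally uniformly to $u$ if the initial values converge
    locally uniformly to $u_0$.
  \item If $u$ is any bounded viscosity solution, then $u(\cdot,t)$ is
    admissible for $0<t<T$. Hence two bounded solutions that agree at a
    positive time agree at all later times.
  \end{enumerate}
\end{theorem}

We do not prove uniqueness for merely continuous initial values. By the
last statement, it can fail only through branching at $t=0$.

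For the PME, there are several other classes of supersolutions.
Kinnunen and Lindqvist \cite{supersol} related weak supersolutions to
$m$-superporous functions, which are defined by comparison with weak
solutions (Definition \ref{def:superporous}). Lehtel\"a and Lukkari
\cite{LL} added continuous very weak supersolutions to the list and
asked whether viscosity supersolutions belong to it too. The answer is
positive.

\begin{theorem}\label{thm:super}
  Let $F=\tr$, and let $u:\Omega_T\to[0,\infty]$ be lower
  semicontinuous and finite in a dense set. Then the following are
  equivalent.
  \begin{enumerate}
  \item $u$ is a viscosity supersolution,
  \item $u$ is $m$-superporous,
  \item $u$ is a viscosity supersolution in the set $\{u>0\}$ and
    satisfies comparison with Barenblatt solutions.
  \end{enumerate}
\end{theorem}

In \cite{CV,BV} the condition on the free boundary is expressed by
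comparison with classical free boundary solutions. These include the
Barenblatt solutions and are themselves weak solutions, so that notion
lies between (2) and (3). For continuous functions, all three
properties are equivalent to being a weak or a very weak supersolution,
by \cite{LL}. The corresponding question is treated in \cite{JLM} for
the $p$-Laplacian and in \cite{LPS} for Trudinger's equation, whose
nonnegative solutions have no moving free boundary.

The proof of Theorem \ref{thm:comparison} goes as follows. The
homogeneity of the equation, used as by B\'enilan and Crandall
\cite{BC}, allows us to assume that both functions increase in time. We
then let the clock of the supersolution run slightly faster. If the
ordering is lost nevertheless, a blow-up produces a nonzero ancient
subsolution that stays below a faster ancient supersolution, although
the latter vanishes at the origin for all times. This is ruled out by a
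Liouville theorem, Lemma \ref{lem:liouville}. The necessary compactness
comes from a Harnack inequality between the subsolution and the
supersolution, which we prove by doubling the variables. Related
two-point proofs of Li--Yau inequalities for viscosity solutions can be
found in \cite{JL}.

\section{Viscosity solutions}\label{sec:vs}

A constant is called structural if it depends only on $n$, $m$,
$\lambda$ and $\Lambda$, and $C$ denotes such a constant. We write
$\pucci(X)=\Lambda\tr X_+-\lambda\tr X_-$, so that
$F(X)-F(Y)\le\pucci(X-Y)$. For an open set $D\subset\rn$, we let
$D^d=\{x:\dist(x,\rn\setminus D)>d\}$. Finally,
$\langle x\rangle=(1+|x|^2)^{1/2}$.

In terms of the \emph{pressure} $v=mu^{m-1}$, equation \eqref{eq:main}
reads
\begin{equation}\label{eq:pressure}
  v_t=H[v],\qquad H[v]=F(vD^2v+\gamma\nabla v\otimes\nabla v),
  \qquad\gamma=\frac1{m-1}.
\end{equation}
We also need the equations
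\begin{equation}\label{eq:general}
  \alpha v_t=H[v]+\kappa v,
\end{equation}
where $\alpha>0$ and $\kappa\ge0$ are continuous functions of time.

\begin{definition}
  An upper semicontinuous function $U$ with values in $[0,\infty)$ is a
  \emph{subsolution} to \eqref{eq:general} if
  $\alpha\ph_t\le H[\ph]+\kappa\ph$ at every point where a $C^2$
  function $\ph$ touches $U$ from above. A lower semicontinuous
  function $V$ with values in $[0,\infty]$ is a \emph{supersolution} if
  the opposite inequality holds wherever $\ph$ touches $V$ from below.
  A function $u$ is a \emph{viscosity subsolution} or
  \emph{supersolution} to \eqref{eq:main} if its pressure is a
  subsolution or a supersolution to \eqref{eq:pressure}, and a
  \emph{viscosity solution} if it is both.
\end{definition}

This is the usual definition of \cite{CIL}, applied also at the zeros.
We use the standard facts on maxima, minima, half-relaxed limits and
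Perron's method from there. If $\alpha$ and $\kappa$ are constants,
the scaling
\begin{equation}\label{eq:scaling}
  v\mapsto hr^{-2}\,v(x_0+rx,t_0+ht)
\end{equation}
preserves \eqref{eq:general}, except that $\kappa$ becomes $\kappa h$.
The substitution
\begin{equation}\label{eq:logtime}
  v\mapsto e^t\,v(x,t_*+e^t)
\end{equation}
turns \eqref{eq:pressure} into \eqref{eq:general} with
$\alpha=\kappa=1$.

It is enough that a test function touches at $(x_0,t_0)$ with respect
to the times $t\le t_0$. Indeed, one can add or subtract
$j(t-t_0)_+^3$, whose derivative has the favourable sign, and let
$j\to\infty$. We call a finite local maximum with respect to such times
a \emph{backward maximum}.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following
form. Let $f$ be upper and $g$ lower semicontinuous, and suppose that
$f(x,s)-g(x,t)-\ph(x,s,t)$ has a backward maximum, in both time
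variables, at $(x_0,s_0,t_0)$. Then there are limiting parabolic
superjets $(a_j,p_j,X_j)$ of $f$ and subjets $(b_j,q_j,Y_j)$ of $g$
such that
\begin{equation}\label{eq:jets}
  \begin{gathered}
    a_j\ge\ph_s-o(1),\qquad -b_j\ge\ph_t-o(1),\\
    p_j-q_j\to\nabla\ph,\qquad X_j-Y_j\le D^2\ph+o(1).
  \end{gathered}
\end{equation}
Their base points tend to $(x_0,s_0)$ and $(x_0,t_0)$, and the values
of $f$ and $g$ tend to the values at these points. To see this, make
the maximum strict and use the penalty
$j|x-y|^2+j(s-s_0)_+^3+j(t-t_0)_+^3$. If there is only one time
variable, that is, if $(f-g-\ph)(x,t)$ has a backward maximum, then the
first line of \eqref{eq:jets} is replaced by $a_j-b_j\ge\ph_t-o(1)$.

Most of the work concerns functions that increase in time.

\begin{definition}
  Let $R\ge1$ and $\kappa\ge0$ be constants. We call $(U,V)$ a
  \emph{monotone pair} with parameters $(R,\kappa)$ if $U$ is a
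  subsolution to \eqref{eq:general} with $\alpha=1$, $V$ is a
  supersolution to \eqref{eq:general} with $\alpha=1/R$, and both
  functions are nondecreasing in time.
\end{definition}

The time components of all jets of $U$ and $V$ are then nonnegative.
Thus $V$ is also a supersolution for $\alpha=1$. For the same reason,
if $\kappa=0$ and $0<A\le1$, then $(U,AV)$ is a monotone pair with the
same parameters. Moreover, each slice $U(\cdot,s)$ is a stationary
subsolution, because a function of $x$ touching the slice from above
also touches $U$ for $t\le s$.

\begin{lemma}\label{lem:difference}
  At a point where $U>V$, write
  \[
    E=\pucci\Big(D^2\ph+\gamma\,\frac{\nabla\ph\otimes\nabla\ph}{U-V}\Big).
  \]
  \begin{enumerate}
  \item Let $U$ be a subsolution and $V$ a supersolution to
    \eqref{eq:general}. At a backward maximum of
    $U(x,s)-V(x,t)-\ph(x,s,t)$ where $U>V$, we have
    \[
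      \alpha(s)\frac VU\ph_s+\alpha(t)\ph_t
      \le V\big(\kappa(s)-\kappa(t)+E\big).
    \]
  \item Let $(U,V)$ be a monotone pair. At a backward maximum of
    $U-V-\ph$ where $V<U<RV$, we have $\ph_t\le RVE$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take the jets in \eqref{eq:jets} and drop the index $j$. By the
  Cauchy--Schwarz inequality,
  \[
    \frac VU\,p\otimes p-q\otimes q\le\frac V{U-V}(p-q)\otimes(p-q).
  \]
  Since $F$ is homogeneous, this gives
  \[
    \frac VU F(UX+\gamma p\otimes p)-F(VY+\gamma q\otimes q)\le VE+o(1).
  \]
  The first claim follows by multiplying the inequality for $U$ by
  $V/U$ and subtracting the inequality for $V$. In the second case the
  same computation yields
  \[
    \Big(\frac VU-\frac1R\Big)a+\frac{a-b}R\le VE+o(1),
  \]
  and the first term is nonnegative for large $j$.
\end{proof}

The reduction to monotone pairs will be based on a local estimate of
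B\'enilan--Crandall type, which involves two functions instead of one.

\begin{lemma}\label{lem:BC}
  There is a structural constant $c_1>0$ with the following property.
  Let $U$ be a subsolution and $V$ a supersolution to
  \eqref{eq:pressure} in $B_{2r}(x_0)\times(0,T)$. If $U\le V$,
  $U\le S$ and $TS\le c_1r^2$, then
  \[
    s^2U(x_0,s)\le t^2V(x_0,t)\quad\text{for }0<s\le t<T.
  \]
\end{lemma}

\begin{proof}
  Let $x_0=0$. The function $k(x)=|x|^2(1-|x|^2)^{-2}$ satisfies
  \[
    \pucci(D^2k)+\Lambda\gamma|\nabla k|^2/k\le c_1^{-1}(1+k^2)
    \quad\text{in }B_1
  \]
  for a structural $c_1>0$. Put $\chi(x)=c_1r^2k(x/r)$. Then
  \[
    \pucci(D^2\chi)+\Lambda\gamma|\nabla\chi|^2/\chi\le1+\chi^2/(TS)^2 .
  \]
  The functions $\hat U=t^2U$ and $\hat V=t^2V$ are a subsolution and a
  supersolution to \eqref{eq:general} with $\alpha=t^2$ and
  $\kappa=2t$. If the claim fails, then for some $\beta>0$ and $T'<T$
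  the function
  \[
    \hat U(x,s)-\hat V(x,t)-(t-s)\chi(x)-\beta t,
    \qquad |x|<r,\quad 0<s\le t\le T',
  \]
  has a positive supremum. Along a maximizing sequence, $s$ stays away
  from zero. So does $t-s$, by semicontinuity and the inequality
  $U\le V$. Hence $|x|$ stays away from $r$, and the supremum is
  attained at a point with $s<t$.

  At this point $\hat U-\hat V>(t-s)\chi$ and $\hat V<\hat U\le s^2S$.
  The left-hand side in Lemma \ref{lem:difference}(1) is
  \[
    t^2(\chi+\beta)-s^2\chi\frac{\hat V}{\hat U}
    >s^2\chi\,\frac{\hat U-\hat V}{\hat U}\ge\frac{(t-s)\chi^2}S .
  \]
  The right-hand side is at most
  \[
    \hat V(t-s)\Big(-1+\frac{\chi^2}{(TS)^2}\Big)\le\frac{(t-s)\chi^2}S,
  \]
  and we have a contradiction.
\end{proof}

\section{Monotone pairs}\label{sec:pairs}

In this section we show that ordered monotone pairs have the
compactness properties one expects from solutions. We begin with the
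Harnack inequality. Its proof uses the supersolution property at the
zeros of $V$.

\begin{lemma}\label{lem:harnack}
  There are structural constants $c_0>0$ and $L\ge1$ with the following
  property. Let $(U,V)$ be a monotone pair in $B_{3r}(x_0)\times I$,
  where $I$ is an open interval. Suppose that $U\le S$ and that
  $U(\cdot,s)\le V(\cdot,s)$ for some $s\in I$, and put
  $\tau=c_0r^2/S$. Then
  \[
    \sqrt{U(y,s)}\le\Big(1+\frac{t-s}\tau\Big)\sqrt{V(x_0,t)}
    +L\frac{|y-x_0|}{\sqrt{t-s}}
  \]
  whenever $|y-x_0|\le r$, $t\in I$ and $0<t-s\le\tau$.
\end{lemma}

\begin{proof}
  By \eqref{eq:scaling} we may assume that $r=S=1$, $x_0=0$ and $s=0$.
  Let $N\ge8$ be a structural constant to be fixed below, and let
  $c_0=1/(2N)$. Since $V$ is nondecreasing, $W=e^{Nt}V$ is a
  supersolution to
  \[
    2W_t=H[W]+(\kappa+2N)W
  \]
  as long as $1<e^{Nt}<2$.

  Fix $0<a\le1$ and let $g(\sigma)=\sigma(\sigma+2a)$. For
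  $v=g(\sigma)$ we have
  \begin{gather*}
    H[v]=g'(\sigma)\,F\big(g(\sigma)D^2\sigma
      +k(\sigma)\nabla\sigma\otimes\nabla\sigma\big),\\
    \frac{k(\sigma)}{g(\sigma)}
      =\frac1{\sigma+a}+\frac\gamma\sigma+\frac\gamma{\sigma+2a},
  \end{gather*}
  and $k$ is continuous up to $\sigma=0$. Define $\sigma_1,\sigma_2\ge0$
  by $U(y,0)=g(\sigma_1(y))$ and $W=g(\sigma_2)$. Note that
  $\sigma_1\le1$. With $L_1=1+8/(\lambda\gamma)$, put
  \[
    \omega(\rho,t)=L_1\Big(\frac\rho{\sqrt t}+\frac{\rho^2}{at}\Big).
  \]
  Fix $t_1\in I\cap(0,c_0]$. We claim that
  \begin{equation}\label{eq:twopoint}
    \sigma_1(y)-\sigma_2(x,t)-\omega(|x-y|,t)-|x|^2\le0
  \end{equation}
  for $|x|\le1$, $|y|\le2$ and $0<t\le t_1$.

  Suppose not. At points where the left-hand side is positive, we have
  $|x|<1$ and $|x-y|<\sqrt t$. Since $\sigma_1\le\sigma_2(\cdot,t)$ for
  all $t\ge0$, semicontinuity shows that the supremum is attained at a
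  point with $t>0$ and $\rho=|x-y|>0$. We evaluate everything at this
  point and write $g_i=g(\sigma_i)$, and similarly for $g'$ and $k$.
  Let $p=\omega_\rho\,(y-x)/\rho$ and $q=p-2x$. The function
  $\omega(|x-y|,t)$ is invariant under a common translation of $x$ and
  $y$. Hence the theorem on sums gives matrices with $X\le Y+2I$ such
  that
  \begin{align*}
    0&\le F\Big(g_2X+\frac{g_2k_1}{g_1}\,p\otimes p\Big)
      +\kappa\frac{g_2}{g_1'},\\
    -2\omega_t&\ge F(g_2Y+k_2\,q\otimes q)+(\kappa+2N)\frac{g_2}{g_2'}.
  \end{align*}
  The first line is the inequality for the stationary subsolution
  $U(\cdot,0)$, multiplied by $g_2/(g_1g_1')$.

  Write $\delta=\sigma_1-\sigma_2>\omega+|x|^2$ and
  $\Gamma=(\sigma_2+2a)\delta/\sigma_1$. Each term in the formula for
  $k/g$ is decreasing. Keeping only the middle one, we get the first of
  the elementary inequalities
  \[
    k_2-\frac{g_2k_1}{g_1}\ge\gamma\Gamma,\qquad
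    \frac{k_1}{g_1}\le\frac C{\sigma_1},\qquad
    \frac{g_2\delta}{\sigma_1^2}\le\Gamma,\qquad
    \Gamma\ge\min\{\delta,2a\}.
  \]
  Moreover, $|p-q|^2\le4\delta\le4\sigma_1$ and $g_2'\le g_1'\le4$.
  Subtracting the two viscosity inequalities and using Young's
  inequality, we obtain
  \begin{align*}
    -2\omega_t&\ge\lambda\gamma\Gamma|q|^2
      -Cg_2\Big(1+\frac{\sqrt\delta\,|q|}{\sigma_1}\Big)+\frac N2g_2\\
    &\ge\frac12\lambda\gamma\Gamma|q|^2+\Big(\frac N2-C\Big)g_2 .
  \end{align*}
  We fix $N$ so that the last term is nonnegative. Now
  $\omega_\rho\ge t^{-1/2}\ge4$, so that $|q|\ge\omega_\rho/2$.
  Furthermore, $-2\omega_t=\rho\,\omega_\rho/t$, and both
  $\omega\,\omega_\rho$ and $2a\,\omega_\rho$ are at least $L_1\rho/t$.
  Therefore
  \[
    \frac{\rho\,\omega_\rho}t\ge\frac{\lambda\gamma}8\Gamma\omega_\rho^2
    \ge\frac{\lambda\gamma L_1}8\,\frac{\rho\,\omega_\rho}t,
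  \]
  contrary to the choice of $L_1$. This proves \eqref{eq:twopoint}.

  If $0<|y|\le\sqrt t$, we take $x=0$ and $a=|y|/\sqrt t$ in
  \eqref{eq:twopoint}. Since $g^{-1}(v)=\sqrt{v+a^2}-a$, we get
  \[
    \sqrt{U(y,0)}\le e^{Nt/2}\sqrt{V(0,t)}+(2L_1+1)\frac{|y|}{\sqrt t}.
  \]
  For $y=0$ and for $|y|>\sqrt t$ this inequality is trivial. It
  remains to observe that $e^{Nt/2}\le1+t/c_0$.
\end{proof}

The Harnack inequality compares $V$ with earlier values of $U$. By
iterating it, we can reach slightly later values as well.

\begin{lemma}\label{lem:continuity}
  For all $S\ge1$ and $\eps>0$ there is $\delta>0$, depending only on
  $S$, $\eps$ and the structure, with the following property. Let
  $(U,V)$ be a monotone pair in $B_1\times(-1,1)$ with $\kappa\le1$. If
  $U\le S$, and if $U\le V$ for $t<0$, then
  \[
    U\le V(0,0)+\eps\quad\text{in }B_\delta\times[-\delta,\delta].
  \]
\end{lemma}

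\begin{proof}
  We may assume that $V(0,0)\le S$. Put $\ell=V(0,0)+\eps/2$. By Lemma
  \ref{lem:harnack}, there are $\rho_0,\theta\in(0,1/3)$ depending only
  on $S$, $\eps$ and the structure such that
  \[
    U(x,-\rho^2)\le\ell\quad\text{for }|x|\le\theta\rho,\
    0<\rho\le\rho_0 .
  \]
  Let $M(\rho)\le S$ be the maximum of $(U-\ell)_+$ over
  $\overline B_\rho\times[-\rho^2,\rho^2]$. The function
  $\zeta=(1-|x|^2)^2$ satisfies $|\nabla\zeta|^2\le16\zeta$ and
  \[
    \pucci(-D^2\zeta)\le4n\Lambda(1-|x|^2)-8\lambda|x|^2\le C\zeta
    \quad\text{in }B_1 .
  \]
  In the cylinder $B_{\theta\rho}\times(-\rho^2,\rho^2]$ consider
  \[
    b=\ell+M(\rho)-\eta+2S(t+\rho^2),\qquad
    \eta=M(\rho)\,e^{-N(1+t/\rho^2)}\,\zeta\Big(\frac x{\theta\rho}\Big).
  \]
  We have $U\le b$ on the parabolic boundary. At a positive maximum of
  $U-b$, the subsolution property would give
  \[
    \frac{N\eta}{\rho^2}+2S
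    \le F(UD^2b+\gamma\nabla b\otimes\nabla b)+\kappa U
    \le\frac{CS\eta}{\theta^2\rho^2}+S,
  \]
  which is false for $N=CS/\theta^2$. Thus $U\le b$, and so
  \[
    M(\theta\rho/2)\le\big(1-\tfrac12e^{-2N}\big)M(\rho)+4S\rho^2 .
  \]
  Iterating from $\rho=\rho_0$, we reach $M(\rho)\le\eps/2$ after a
  number of steps that depends only on $S$, $\eps$ and the structure.
\end{proof}

In general, an inequality $U_j\le V_j$ is lost when one takes the upper
relaxed limit of $U_j$ and the lower relaxed limit of $V_j$. For
monotone pairs it survives. We denote $Q=\rn\times(-\infty,0)$.

\begin{lemma}\label{lem:compactness}
  Let $(U_j,V_j)$ be monotone pairs with parameters $(R,\kappa_j)$,
  where $\kappa_j\to0$, in cylinders that exhaust $Q$. Suppose that
  $U_j\le V_j$ and that the functions $U_j$ are locally uniformly
  bounded. Then, along a subsequence, the half-relaxed limits
  $U=\limsup^*U_j$ and $V=\liminf_*V_j$ form a monotone pair with
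  parameters $(R,0)$, and $U\le V$.
\end{lemma}

\begin{proof}
  Only the ordering needs a proof. By \cite[Theorem 8.5]{dalmaso}, we
  may assume that $V_j$ $\Gamma$-converges. Then every $z\in Q$ is the
  limit of points $z_j$ with $V_j(z_j)\to V(z)$. Given $\eps>0$, Lemma
  \ref{lem:continuity} and a fixed scaling show that
  $U_j\le V_j(z_j)+\eps$ for large $j$, in a neighbourhood of $z$ that
  does not depend on $j$. Hence $U(z)\le V(z)+\eps$.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

From now on the supersolution runs on a strictly faster clock, that is,
$R>1$. We first show that the two functions can then meet at a positive
value only where nothing has moved.

\begin{lemma}\label{lem:strong}
  Let $(U,V)$ be a monotone pair in $Q$ with $R>1$, $\kappa=0$ and
  $U\le V$. If $U(x_0,t_0)=V(x_0,t_0)=\ell>0$, then $U(x_0,t)=\ell$ for
  all $t\le t_0$.
\end{lemma}

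\begin{proof}
  The set of times with $U(x_0,t)=V(x_0,t)=\ell$ is closed, by
  semicontinuity and the ordering. It suffices to show that it contains
  all times slightly smaller than $t_0$.

  Take a cylinder $K$ centred at $(x_0,t_0)$ in which $U<2\ell$ and
  $V>\ell/2$. There we replace $U$ by $\max\{U,\ell/2\}$ and $V$ by
  $\min\{V,2\ell\}$, which affects neither the assumptions nor the
  claim. The functions $w_1=U^{1+\gamma}$ and $w_2=V^{1+\gamma}$
  satisfy
  \begin{equation}\label{eq:w}
    \partial_tw_1\le UF(D^2w_1)\quad\text{and}\quad
    \partial_tw_2\ge RVF(D^2w_2)
  \end{equation}
  in the viscosity sense. At a local maximum of $w_1-w_2-\ph$, we use
  the jets from Section \ref{sec:vs}. As $a_j\ge0$ and $U<RV$, we get
  \[
    \frac{a_j-b_j}{RV}\le\frac{a_j}U-\frac{b_j}{RV}
    \le\pucci(D^2\ph)+o(1),
  \]
  so that $\ph_t\le RV\pucci(D^2\ph)$. Thus $w_1-w_2\le0$ is a
  subsolution to a uniformly parabolic Pucci equation. By the strong
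  maximum principle \cite{dalio}, we have $U=V$ in
  $K\cap\{t\le t_0\}$. In particular, $w=w_1=w_2$ is continuous there.

  We show that $w$ does not depend on time. Fix $(x_1,s_1)\in K$ with
  $s_1<t_0$. For small $\beta,\delta>0$, maximize $w(x,s)-w(x,t)-\ph$
  over a small compact neighbourhood of $(x_1,s_1,s_1)$, where
  \[
    \ph=\beta(s-t)+\frac{(s-t)^2}{2\delta}
    +\beta^2\big(|x-x_1|^2+|s-s_1|^2\big).
  \]
  The maximum point tends to $(x_1,s_1,s_1)$ as $\delta\to0$. By
  \eqref{eq:jets} and \eqref{eq:w}, it satisfies
  \[
    \Big(\beta+\frac{s-t}\delta\Big)
    \Big(\frac1{U(x,s)}-\frac1{RU(x,t)}\Big)\le2n\Lambda\beta^2+o(1).
  \]
  The second factor is at least $(1-1/R)/(2\ell)-o(1)$. If $\beta$ is
  small, we conclude that $s<t$ for all small $\delta$. Since $w$ is
  nondecreasing, the maximum is then at most $\beta^2\delta/2$.
  Comparing with the value at $(x_1,s_1,s_1-\beta\delta)$, we find that
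  \[
    0\le w(x_1,s_1)-w(x_1,s_1-\beta\delta)\le2\beta^2\delta .
  \]
  Letting first $\delta\to0$ and then $\beta\to0$, we see that the left
  time derivative of the continuous function $w$ vanishes everywhere.
  This proves the claim.
\end{proof}

The next lemma is the central step in the proof of the comparison
principle. It is false for $R=1$, as the solution $c|x|^2/|t|$ to the
pressure equation of the PME shows.

\begin{lemma}\label{lem:liouville}
  Let $(U,V)$ be a monotone pair in $Q$ with $R>1$, $\kappa=0$ and
  $U\le V$. Suppose that for some constant $K$
  \[
    V(0,t)=0\quad\text{and}\quad U(x,t)\le K\frac{|x|^2}{|t|}
    \quad\text{for all }(x,t)\in Q.
  \]
  Then $U\equiv0$.
\end{lemma}

\begin{proof}
  Let $A\in[0,1]$ be the infimum of all $A'>0$ such that $U\le A'V$.

  \emph{Step 1: $A=0$.} Suppose that $A>0$. Replacing $V$ by $AV$, we
  may assume that $A=1$. Choose $A_j\in(1/R,1)$ with $A_j\to1$. For
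  each $j$, the function $U-A_jV$ is positive at some point
  $(x',t')$. If $\eps=\eps_j>0$ is small, then so is
  \[
    U-A_jV-\ph,\qquad\text{where }\ph=\eps|x|^4|t|^{-1/2}.
  \]
  This function is bounded from above by
  $K|x|^2|t|^{-1}-\eps|x|^4|t|^{-1/2}$. In the set $\{t\le t'\}$, the
  last expression is negative for large $|x|$, and it is at most
  $K^2\eps^{-1}|t|^{-3/2}$. Hence $U-A_jV-\ph$ attains a positive
  maximum over $\{t\le t'\}$ at a point $(x_j,t_j)$, and $x_j\ne0$. At
  this point $U-A_jV>\ph$ and $U\le V<RA_jV$. Lemma
  \ref{lem:difference}(2), applied to $(U,A_jV)$, gives
  \[
    \frac\ph{2|t_j|}\le CRA_jV\frac\ph{|x_j|^2}.
  \]
  Consequently
  \begin{equation}\label{eq:nice}
    \frac1{2CR}\frac{|x_j|^2}{|t_j|}\le A_jV(x_j,t_j)<U(x_j,t_j)
    \le V(x_j,t_j).
  \end{equation}

  We now rescale the pair by \eqref{eq:scaling}, with centre $(0,0)$,
  $r=|x_j|$ and $h=|t_j|$. This preserves the bound for $U$. Passing to
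  a subsequence, we have $x_j/|x_j|\to e$, and Lemma
  \ref{lem:compactness} gives an ordered monotone pair
  $(U_\infty,V_\infty)$ with $U_\infty\le K|x|^2/|t|$. By
  \eqref{eq:nice}, $U_\infty(e,-1)=V_\infty(e,-1)>0$. Lemma
  \ref{lem:strong} shows that $U_\infty(e,t)$ is a positive constant
  for $t\le-1$. This contradicts the bound for $U_\infty$.

  \emph{Step 2: $U\equiv0$.} Suppose that $U(y,s)>0$ at some point,
  necessarily with $y\ne0$. We apply Lemma \ref{lem:harnack} to the
  ordered pairs $(U,A'V)$ and let $A'\to0$. It follows that
  \[
    V=\infty\quad\text{in }\overline B_\rho(y)\times[t_1,0)
  \]
  for some $t_1<0$ and $0<\rho<|y|$. Let $t_2=t_1/2$, and fix $N>0$
  with $\lambda(N+1)\ge\Lambda(n-1)$. For $k>0$, consider
  \[
    b=k\Big(|x-y|^{-N}-\rho^{-N}\frac{t_2-t}{t_2-t_1}\Big),
    \qquad|x-y|\ge\rho,\quad t_1\le t\le t_2 .
  \]
  Then $F(D^2b)\ge0$. At $(0,t_2)$ we have $b-V=k|y|^{-N}$. Hence $b-V$
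  attains a positive maximum at a point with $\rho<|x-y|\le|y|$ and
  $t>t_1$. At this point
  \[
    \frac{k\rho^{-N}}{t_2-t_1}
    \ge F(VD^2b+\gamma\nabla b\otimes\nabla b)
    \ge\lambda\gamma k^2N^2|y|^{-2N-2},
  \]
  which is impossible for large $k$.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

We first prove the comparison principle for monotone pairs with $R>1$.
In view of Lemma \ref{lem:difference}(2), the point is to show that the
ratio $U/V$ stays below $R$ for a short time, uniformly up to the free
boundaries.

\begin{lemma}\label{lem:fast}
  Let $(U,V)$ be a monotone pair in $D\times(t_1,t_2)$ with $R>1$ and
  $\kappa=1$, and let $U$ be bounded. Suppose that $U\le V$ for all
  times close to $t_1$, and in $(D\setminus D^d)\times(t_1,t_2)$ for
  some $d>0$. Then $U\le V$.
\end{lemma}

\begin{proof}
  Let $U\le S$, and let $t_0$ be the largest time such that $U\le V$
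  for $t<t_0$. Suppose that $t_0<t_2$. Put $r=d/3$, and fix $\eps_0>0$
  with $2e^4\Lambda(2n+4\gamma)\eps_0<1$.

  \emph{Step 1.} We claim that if $j$ is large and $h=1/j$, then
  \begin{equation}\label{eq:key}
    U(y,t_0-h)\le jV(x,t_0)+\eps_0\frac{|x-y|^2}h
  \end{equation}
  for all $x\in D^d$ and $|y-x|\le r$. Otherwise there are $x_j,y_j$
  violating \eqref{eq:key} for infinitely many $j$. Write $h_j=1/j$ and
  $r_j=|x_j-y_j|$. Since $\eps_0r_j^2/h_j<S$, we have $r_j\to0$. For
  large $j$, Lemma \ref{lem:harnack} gives
  $U(y_j,t_0-h_j)\le8V(x_j,t_0)+2L^2r_j^2/h_j$, and hence
  \[
    (j-8)V(x_j,t_0)<2L^2r_j^2/h_j .
  \]
  In particular, $r_j>0$. Let $(U_j,V_j)$ be the pair rescaled by
  \eqref{eq:scaling} with centre $(x_j,t_0)$ and factors $r_j$ and
  $h_j$. Then $V_j(0,0)\to0$. By Lemma \ref{lem:harnack},
  \[
    \sqrt{U_j(x,t)}\le2\sqrt{V_j(0,0)}+L|x|\,|t|^{-1/2}
  \]
  on any compact subset of $Q$, for large $j$. Thus the limit pair from
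  Lemma \ref{lem:compactness} satisfies the assumptions of Lemma
  \ref{lem:liouville}, and its first component vanishes. But
  $U_j(e_j,-1)\ge\eps_0$ for some unit vectors $e_j$. This
  contradiction proves \eqref{eq:key}.

  We fix $j$ so large that, in addition, $[t_0-h,t_0+h]\subset(t_1,t_2)$
  and $Sh<\min\{\eps_0,1\}r^2$.

  \emph{Step 2.} Fix $x\in D^d$ such that $\ell=V(x,t_0)<S$. For
  $A>j\ell$, let
  \[
    b(y)=A+\eps_0\frac{|x-y|^2}h\quad\text{and}\quad
    c(t)=2e^{2(t-t_0+h)/h}.
  \]
  We claim that $U<cb$ in $\overline B_r(x)\times[t_0-h,t_0+h]$. On the
  parabolic boundary this follows from Step 1. By the choice of
  $\eps_0$,
  \[
    H[cb]+cb\le\big(c\Lambda(2n+4\gamma)\eps_0+h\big)\frac{cb}h
    <\frac{2cb}h=(cb)_t .
  \]
  If the claim fails, let $t'$ be the first time at which
  $c'=\max U(\cdot,t')/b\ge c(t')$. If $c'=c(t')$, then $cb$ touches
  $U$ from above for $t\le t'$. If $c'>c(t')$, then
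  $(c'+k(t-t'))b$ does so for every $k>0$. Both cases contradict the
  subsolution property. Letting $A\to j\ell$, we obtain
  \begin{equation}\label{eq:future}
    U(y,t)\le2e^4\Big(j\ell+\eps_0\frac{|x-y|^2}h\Big),
    \qquad|y-x|\le r,\quad|t-t_0|\le h.
  \end{equation}

  \emph{Step 3.} Let $R'=(1+R)/2$. There is $\delta\in(0,1)$ such that
  \begin{equation}\label{eq:ratio}
    U\le R'V\quad\text{for }t\le t_0+\delta h.
  \end{equation}
  Indeed, since $V$ is nondecreasing, it suffices to show that
  $U(x,t)\le R'\ell$ for $x\in D^d$ and $t_0\le t\le t_0+\delta h$,
  where $\ell=V(x,t_0)$. This is trivial if $\ell\ge S$, and it follows
  from \eqref{eq:future} if $\ell=0$. If $0<\ell<S$, we rescale around
  $(x,t_0)$ with the factors $\sqrt{\ell h}\le r$ in space and $h$ in
  time. The new supersolution equals $1$ at the origin. By
  \eqref{eq:future}, the new subsolution is at most $2e^4(j+\eps_0)$ in
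  $B_1\times(-1,1)$. This bound does not depend on $x$, so Lemma
  \ref{lem:continuity} with $\eps=R'-1$ gives \eqref{eq:ratio}.

  \emph{Step 4.} By the definition of $t_0$, we have $U>V$ at some point
  with $t\le t_0+\delta h$. Thus there are $\beta,\mu>0$ such that, for
  all small $\eps>0$, the function
  \[
    U-V-\eps\langle x\rangle-\beta(t-t_0+h)
  \]
  has a maximum larger than $\mu$ over $D\times[t_0-h,t_0+\delta h]$.
  The maximum is attained at a point with $x\in D^d$ and $t\ge t_0$. By
  \eqref{eq:ratio}, we have $V<U<RV$ there. Lemma
  \ref{lem:difference}(2) yields $\beta\le CRS(\eps+\eps^2/\mu)$, which
  is false for small $\eps$.
\end{proof}

Next we dispense with the faster clock and with the monotonicity of the
supersolution.

\begin{lemma}\label{lem:monotone}
  Let $\alpha=\kappa=1$ and $T<\infty$. Let $U$ be a bounded,
  nondecreasing subsolution to \eqref{eq:general} in
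  $D\times(-\infty,T)$. Let $V$ be a supersolution in $D\times(0,T)$,
  lower semicontinuous up to $t=0$. If $U\le V$ at $t=0$ and in
  $(D\setminus D^d)\times(0,T)$, then $U\le V$ in $D\times(0,T)$.
\end{lemma}

\begin{proof}
  Fix $0<t_1<T$. The function $\psi=U(\cdot,0)$ is a stationary
  subsolution. We have $\psi\le V$ for $t\le t_1$. Otherwise
  $\psi(x)-V(x,t)-\eps\langle x\rangle-\beta t$ would have a maximum
  larger than some $\mu>0$, at a point with $x\in D^d$ and $t>0$, and
  Lemma \ref{lem:difference}(1) would give
  $\beta\le C(\eps+\eps^2/\mu)\sup\psi$ for all small $\eps$.

  For $0<t<t_1$, define
  \[
    W(x,t)=\min_{t\le s\le t_1}V(x,s).
  \]
  This function is lower semicontinuous and nondecreasing. It is a
  supersolution: if $\ph$ touches $W$ from below at $(x,t)$ and the
  minimum is attained at $s$, then a time translate of $\ph$ touches
  $V$ from below at $(x,s)$ with respect to earlier times. Moreover,
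  $W\ge\psi$, and $W\ge U$ for $x\notin D^d$.

  For $R>1$ and $0<h<t_1$, Lemma \ref{lem:fast} applies to $U(x,t)$ and
  $W(x,Rt+h)$ on the interval $-h/R<t<(t_1-h)/R$. Since $R$ and $h$ are
  arbitrary, we get
  \[
    U(x,s)\le W(x,t)\quad\text{for }0<s<t<t_1 .
  \]
  Finally, fix a point $(x,t)$ with $0<t<t_1$, and let $\eps>0$. We
  apply Lemma \ref{lem:continuity}, after a fixed scaling, to the
  ordered pair $(U,W(\cdot,\cdot+h))$ at the point $(x,t-h)$. The
  number $\delta$ does not depend on $h$. For small $h$ we thus obtain
  $U(x,t)\le W(x,t)+\eps\le V(x,t)+\eps$.
\end{proof}

It remains to make the subsolution monotone.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
  Let $U\le S$ and $V$ be the pressures of $u_1$ and $u_2$. After
  decreasing $d$, we have $U\le V$ for $x\notin\Omega^{3d}$. Let $t_0>0$
  be the largest time such that $U\le V$ for $t<t_0$, and suppose that
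  $t_0<T$. Choose $\tau>0$ with $2\tau<t_0<T-\tau$ and
  $3\tau S\le c_1d^2/4$, and shift the time so that $t_0=2\tau$.

  Put $D=\Omega^d$ and $t_*=3\tau/2$. We apply Lemma \ref{lem:BC} in
  the balls $B_d(x)$ and note that $(t-t_*)/t^2$ is increasing on
  $(t_*,3\tau)$. This gives
  \[
    (s-t_*)U(x,s)\le(t-t_*)V(x,t),\qquad x\in D,\quad t_*<s\le t<3\tau,
  \]
  provided that $t<2\tau$ or $x\notin D^d$. For $e^t<3\tau/2$, define
  \[
    \bar U(x,t)=\sup_{s\le t}e^sU(x,t_*+e^s)\quad\text{and}\quad
    \bar V(x,t)=e^tV(x,t_*+e^t).
  \]
  The function $\bar U$ is bounded, nondecreasing and upper
  semicontinuous. By \eqref{eq:logtime}, it is a supremum of time
  translates of a subsolution to \eqref{eq:general} with
  $\alpha=\kappa=1$. Hence it is a subsolution, and $\bar V$ is a
  supersolution to the same equation. We have $\bar U\le\bar V$ if
  $e^t<\tau/2$ or $x\notin D^d$. Lemma \ref{lem:monotone}, with the
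  initial time $\log(\tau/4)$, shows that $\bar U\le\bar V$ throughout.
  Thus $U\le V$ up to the time $3\tau>t_0$, a contradiction.
\end{proof}

\begin{remark}
  The theorem extends to arbitrary open sets $\Theta\subset\re^{n+1}$:
  if $u_1\le u_2$ outside a compact subset of $\Theta$, then
  $u_1\le u_2$ in $\Theta$. Indeed, suppose that the closure $K$ of
  $\{u_1>u_2\}$ is nonempty, and let $t_0$ be its earliest time. Take a
  bounded neighbourhood $D$ of the slice of $K$ at $t_0$ with
  $\overline D\times\{t_0\}\subset\Theta$. For small $\tau$, the
  theorem applies in $D\times(t_0-\tau,t_0+\tau)$ and gives a
  contradiction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
  We may assume that $T<\infty$. For the pressure $v_0$ of $u_0$,
  admissibility means that $H[v_0]+\kappa v_0\ge0$ in the viscosity
  sense for some constant $\kappa>0$. At the zeros of $v_0$ this
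  condition is automatic.

  (1) Apply \eqref{eq:logtime} with $t_*=-1/\kappa$ to the pressures of
  $u_1$ and $u_2$. Call the results $U$ and $V$, and move the initial
  time back to zero. Then $\psi=v_0/\kappa$ is a stationary subsolution
  to $v_t=H[v]+v$, and $U(\cdot,0)\le\psi\le V(\cdot,0)$. Put
  $\bar U=\psi$ for $t\le0$, and
  \[
    \bar U(x,t)=\max\Big\{\psi(x),\max_{0\le s\le t}U(x,s)\Big\}
    \quad\text{for }t>0.
  \]
  A function that touches $\bar U$ from above touches either $\psi$ or,
  after a time translation, $U$ at a positive time. Thus $\bar U$ is a
  nondecreasing subsolution, and Lemma \ref{lem:monotone} gives
  $U\le\bar U\le V$.

  (2) The function $v_0/(1+\kappa t)$ is a subsolution to
  \eqref{eq:pressure}. Let $S=\sup v_0$. Given $z\in\rn$ and $\eps>0$,
  the function
  \[
    \min\big\{S,\ v_0(z)+\eps+k|x-z|^2+\Lambda(2n+4\gamma)kSt\big\}
  \]
  is a supersolution, and it lies above $v_0$ at $t=0$ if $k$ is large.
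  With these barriers and part (1), Perron's method
  \cite[Section 4]{CIL} produces a continuous solution with the right
  initial values. It is unique by (1).

  Now let $v_j$ be the pressures of a sequence as in the statement.
  Given $z$ and $\eps$, there are nonnegative smooth functions
  $\psi^\pm$, constant outside a ball, such that
  $|\psi^\pm(z)-v_0(z)|<\eps$ and $\psi^-\le v_j(\cdot,0)\le\psi^+$ for
  large $j$. These are pressures of admissible functions. Comparing
  $v_j$ with the corresponding solutions, we see that both half-relaxed
  limits of $v_j$ equal $v_0$ at $t=0$. By (1), both limits coincide
  with the pressure of $u$.

  (3) Fix $0<t_1<T$, and let $v$ be the pressure of $u$. By Lemma
  \ref{lem:BC} with $U=V=v$, there is $t_*<t_1$ such that
  $(t-t_*)^2v(x,t)$ is nondecreasing on $(t_*,t_1]$ for every $x$. If
  $\ph(x)$ touches $v(\cdot,t_1)$ from above, then
  $(t_1-t_*)^2(t-t_*)^{-2}\ph(x)$ touches $v$ from above for
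  $t\le t_1$. Hence $H[\ph]\ge-2\ph/(t_1-t_*)$ at the touching point.
\end{proof}

\section{$m$-superporous functions}\label{sec:sp}

In this last section $F=\tr$, so that \eqref{eq:main} is the PME. We
recall the definition from \cite{supersol}.

\begin{definition}\label{def:superporous}
  Let $u:\Omega_T\to[0,\infty]$ be lower semicontinuous and finite in a
  dense set. We call $u$ \emph{$m$-superporous} if the following holds
  for each cylinder $D\times(t_1,t_2)\Subset\Omega_T$: every weak
  solution that is continuous in the closed cylinder and lies below $u$
  on its parabolic boundary lies below $u$ in the cylinder.
\end{definition}

By a Barenblatt solution we mean any space-time translate of a source
type solution of any mass. We say that $u$ satisfies \emph{comparison
with Barenblatt solutions} if $\mathcal B\le u$ in
$\Omega\times(t_1,t_2)$ whenever $0<t_1<t_2<T$, the Barenblatt solution
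$\mathcal B$ starts before $t_1$, its support at $t_2$ is contained in
$\Omega$, and $\mathcal B(\cdot,t_1)<u(\cdot,t_1)$ on the support of
$\mathcal B(\cdot,t_1)$.

We need some standard facts from \cite{vazquez}. For a bounded,
compactly supported $f\ge0$, let $S_tf$ be the weak solution to the
Cauchy problem in $\rn$. It is continuous in time with values in $L^1$,
and its support expands continuously. It is continuous up to $t=0$ if
$f$ is continuous. The operators $S_t$ are order preserving
contractions in $L^1$, and uniformly bounded weak solutions are locally
equicontinuous. Continuous weak solutions are smooth where they are
positive. Finally, two continuous weak solutions $h_1$ and $h_2$
satisfy Kato's inequality
\begin{equation}\label{eq:kato}
  \partial_t(h_1-h_2)_+\le\Delta(h_1^m-h_2^m)_+
\end{equation}
in the sense of distributions. This is classical for positive
solutions. The general case follows by approximation with raised
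boundary values, as in \cite[Section 3]{LL}.

We begin with the two implications that do not depend on the previous
sections.

\begin{lemma}\label{lem:easy}
  In Theorem \ref{thm:super}, (2) implies (3), and (3) implies (1).
\end{lemma}

\begin{proof}
  Let $v$ be the pressure of $u$, and assume (2). Comparison with
  Barenblatt solutions is a special case of the definition. Suppose
  that a smooth $\ph$ touches $v$ strictly from below at a point where
  $v>0$ and $\ph_t<H[\ph]$. In a small cylinder around this point, and
  for small $\eps>0$, the function $\ph+\eps$ is a positive classical
  subsolution that lies below $v$ on the parabolic boundary. The
  solution to \eqref{eq:pressure} with the same boundary values lies
  above $\ph+\eps$ and below $v$. This is impossible at the touching
  point, so (3) holds.

  Now assume (3). Let $\ph$ touch $v$ from below at a zero of $v$,
  which we move to the origin. Write $a=\ph_t(0,0)$ and
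  $p=\nabla\ph(0,0)$. We have to show that $a\ge\gamma|p|^2$. Suppose
  not. We claim that there are $s>0$ and a Barenblatt solution,
  starting before $-s$, whose pressure $B$ satisfies
  \begin{equation}\label{eq:barenblatt}
    B(0,0)>0\quad\text{and}\quad
    B(x,-s)<p\cdot x-as\ \text{ on the support of }B(\cdot,-s).
  \end{equation}
  If $p=0$, then $a<0$, and we take a solution of small mass centred at
  $x=0$. If $p\ne0$, choose $\theta\in(0,1)$ with
  $\gamma\theta|p|^2>a$. A Barenblatt pressure has the form $q_+$,
  where $q$ is smooth and is a strictly concave quadratic polynomial in
  $x$. We can arrange that $q(0,0)=0$ and $\nabla q(0,0)=\theta p$.
  Then $q_t(0,0)=\gamma\theta^2|p|^2>\theta a$. By strict concavity,
  \[
    q(x,-s)\le\theta p\cdot x-sq_t(0,0)+O(s^2)<\theta(p\cdot x-as)
  \]
  for all $x$, if $s$ is small. A small translation of $q$ in space now
  gives \eqref{eq:barenblatt}.

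  The function $\rho B(x/\rho,t/\rho)$ is again a Barenblatt pressure.
  For small $\rho$, it is strictly below $\ph\le v$ on its support at
  the time $-\rho s$. By (3), $v(0,0)\ge\rho B(0,0)>0$, a
  contradiction.
\end{proof}

In particular, continuous weak solutions are viscosity supersolutions.
They are also viscosity subsolutions, since that condition is automatic
at the zeros. Theorem \ref{thm:cauchy} now shows that a viscosity
supersolution dominates the weak solutions starting from its time
slices.

\begin{lemma}\label{lem:semigroup}
  Let $u$ be a bounded viscosity supersolution to the PME in
  $\Omega_T$, and let $D\Subset\Omega$ be open. There is $\tau>0$ such
  that
  \[
    S_s\big(u(\cdot,t)\chi_D\big)\le u(\cdot,t+s)\quad\text{in }\Omega
  \]
  whenever $0<s<\tau$ and $0<t<T-s$.
\end{lemma}

\begin{proof}
  Take a continuous $g\ge0$ with compact support in $\Omega$ such that
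  $g\ge\sup u$ in $D$. Choose $\tau$ so that the supports of $S_sg$ lie
  in a compact subset of $\Omega$ for $s\le\tau$. Then
  $\min\{u(\cdot,t+s),S_sg\}$, extended by zero, is a viscosity
  supersolution in the whole space.

  The function $f=u(\cdot,t)\chi_D$ is lower semicontinuous. Hence it
  is the $L^1$ limit of functions $0\le f_j\le f$ whose pressures
  belong to $C_0^\infty(D)$. These are admissible, so Theorem
  \ref{thm:cauchy}(1) gives $S_sf_j\le u(\cdot,t+s)$. By the
  contraction property and equicontinuity, $S_sf_j\to S_sf$ at every
  point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
  By Lemma \ref{lem:easy}, it remains to show that (1) implies (2). Let
  $h$ be a weak solution in $D\times(t_1,t_2)\Subset\Omega_T$,
  continuous in the closure, with $h\le u$ on the parabolic boundary.
  Replacing $u$ by $\min\{u,\max h\}$, we may assume that $u$ is
  bounded.

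  Fix a nonnegative $\ph\in C_0^\infty(D)$, and write
  $f_t=u(\cdot,t)\chi_D$ and
  \[
    J(t)=\int_D(h-u)_+(x,t)\,\ph(x)\,dx .
  \]
  For $t_1\le t<t+s<t_2$ and $s<\tau$, Lemma \ref{lem:semigroup} and
  \eqref{eq:kato} give
  \begin{align*}
    J(t+s)&\le\int_D\big(h(\cdot,t+s)-S_sf_t\big)_+\ph\,dx\\
    &\le J(t)+\int_0^s\int_D
      \big(h^m(\cdot,t+\sigma)-(S_\sigma f_t)^m\big)_+
      \Delta\ph\,dx\,d\sigma .
  \end{align*}
  Thus $J(t)-Kt$ is nonincreasing for some constant $K$. Since
  $S_\sigma f_t\to f_t$ in $L^1$ as $\sigma\to0$, we also have
  \[
    J'(t)\le\int_D(h^m-u^m)_+(x,t)\,\Delta\ph(x)\,dx
  \]
  wherever the derivative exists. We integrate this inequality and use
  $J(t_1)=0$ and $J\ge0$. It follows that
  \[
    Z(x)=\int_{t_1}^{t_2}(h^m-u^m)_+(x,t)\,dt
  \]
  satisfies $\Delta Z\ge0$ in $D$ in the sense of distributions. By
  Fatou's lemma, $Z$ is upper semicontinuous in $\overline D$, and it
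  vanishes on $\partial D$. The maximum principle gives $Z=0$ almost
  everywhere. Hence $h\le u$ almost everywhere.

  To obtain the inequality at a given point $(x,t)$ of the cylinder,
  let $\eps>0$. Choose a continuous $f\ge0$ supported in $D$ such that
  $f(x)>h(x,t)-\eps$ and $f\le h(\cdot,t-s)$ for all small $s$. For
  almost every such $s$, we have $f\le f_{t-s}$ almost everywhere.
  Lemma \ref{lem:semigroup} then gives $u(x,t)\ge S_sf(x)$. Letting
  $s\to0$ and then $\eps\to0$, we conclude that $u(x,t)\ge h(x,t)$.
\end{proof}

\end{document}
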